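\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\fm}{f_{\min}}

\title[Interacting neurons: optimal rates at every potential]{Optimal estimation of the spiking rate at every membrane potential in systems of interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system of $N$ interacting neurons with reset studied by Hodara, Krell and L\"ocherbach, observed up to time $t$. They estimate a $\beta$-H\"older spiking rate $f$ at speed $t^{-\beta/(2\beta+1)}$, away from the equilibrium potential $m$ and from both ends of the state space $[0,K]$. We determine the local minimax rate at every point of $(0,K]$, under a mild non-degeneracy condition at $m$. The classical rate holds at all interior points other than $m$. At $m$ the rate can be faster or slower, and it depends on the unknown value $f(m)$. At $K$ it is generically slower than any power of $t$. A single estimation rule attains all these rates. We also prove a central limit theorem, adaptation to unknown smoothness, and optimality of the rate $(Nt)^{-\beta/(2\beta+1)}$ jointly in $N$ and $t$ on an explicit range of potentials. The main tool is a decomposition of the spikes into independent Poisson processes.
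\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the estimation of the jump rate of a piecewise deterministic Markov process (PDMP, see \cite{Davis}) which models a network of $N$ neurons. The model is that of Hodara, Krell and L\"ocherbach \cite{HKL}, and it is related to the one in \cite{DO}. Each membrane potential lies in $[0,K]$ and relaxes at speed $\lambda$ towards an equilibrium value $m$. A neuron with potential $y$ spikes at rate $f(y)$. It is then reset to $0$, and the other neurons receive a kick of size $1/N$, damped near $K$. We observe the system on $[0,t]$ and wish to estimate $f(a)$.

The main theorem of \cite{HKL} shows that a Nadaraya--Watson estimator converges at the optimal speed $t^{-\beta/(2\beta+1)}$ when $f$ has known smoothness $\beta$, provided that
\begin{equation}\label{eq:old}
\frac{\lfloor\beta\rfloor}{N}<a<K-\frac{\lfloor\beta\rfloor}{N},\qquad |a-m|>\frac{\lfloor\beta\rfloor+2}{N}.
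\end{equation}
The risk there is conditional on an event which guarantees enough observations near $a$, and $N$ is fixed. Condition \eqref{eq:old} comes from the need for a smooth invariant density, supplied by \cite{L}. It can exclude every point, for instance when $N=K=2$ and $m=1$.

Our goal is to find the optimal rate at every point, for the unconditional risk. Let $\pi_1$ be the invariant law of one neuron. We show that the local minimax rate at $a\in(0,K]$ is $h^\beta$, where $h$ solves
\[
t\,h^{2\beta}\,\pi_1([a-h,a+h])=1,
\]
and we evaluate this quantity. The classical rate extends to all of $(0,K)\setminus\{m\}$, but in general not to $m$ or $K$. At $m$ it is governed by $\theta=Nf(m)/\lambda$. For example, it is $t^{-\beta/(2\beta+\theta)}$ when $\theta<1$. At $K$ it is generically of order $(\log t)^{\beta/2}e^{-c\sqrt{\log t}}$, with an explicit $c$.

The estimator rests on the following observation. For each level $y$, retain only the first $n$ passages of a neuron through $y$. The potentials at which spikes occur during the retained passages form exactly a Poisson process, with intensity $nf(y)/(\lambda|y-m|)$. Kernel smoothing of this process needs no denominator and no regularity of $\pi_1$. It only remains to count passages, and this can also be done uniformly in $N$.

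In the literature on one-dimensional PDMPs, level crossings are linked to the invariant density by Rice's formula \cite{BL}. Fujii \cite{Fu} used them to normalize an estimator of the jump rate. See \cite{KS} for an adaptive estimator and \cite{AD} for a comparison of methods. Our Poisson decomposition is a spatial relative of the time-change theorem for point processes \cite{Me}. For interacting neurons, the closest work after \cite{HKL} that we know is \cite{DLLL}. It treats a mean-field model without reset, with $t$ fixed and $N\to\infty$, and proves an upper bound of order $N^{-\beta/(2\beta+1)}$ away from the equilibria of the limit flow. The parametric problem is studied in \cite{DLV}. The link between a degenerate design and the pointwise rate is known in regression with independent data \cite{G1,G2}. Singularities governed by the ratio of a jump rate to a contraction rate appear for randomly switched flows in \cite{BHM}. Our selection rule for unknown smoothness follows \cite{Le,GL}.

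Section \ref{sec:model} presents the model and the results. The probabilistic statements, Theorems \ref{th:balls} and \ref{th:poisson}, are proved in Section \ref{sec:prob}. Sections \ref{sec:upper}--\ref{sec:N} contain the proofs of the upper bound, the lower bound, the adaptive result and the bounds which are uniform in $N$.

\section{The model}\label{sec:model}

\subsection{The dynamics}
Let $N\ge2$, $\lambda>0$, $0<m<K$ and $K>2/N$. The process $X_t=(X_t^1,\dots,X_t^N)\in[0,K]^N$ has generator
\[
\mathcal Lg(x)=\sum_{i=1}^Nf(x^i)\,[g(\Delta_ix)-g(x)]-\lambda\sum_{i=1}^N(x^i-m)\,\partial_ig(x),
\]
where $(\Delta_ix)^i=0$ and $(\Delta_ix)^j=\phi(x^j)$ for $j\ne i$. The following is assumed throughout.

\begin{ass}\label{as:1}
$\phi\in C^2([0,K])$, $\phi(y)=y+1/N$ for $y\le K-2/N$, and $\phi(K)=K$. For $y<K$ we have $y<\phi(y)\le y+1/N$ and $\phi(y)<K$.
\end{ass}

In the notation of \cite{HKL}, $\phi(y)=y+a_K(y)$. We ask for $a_K>0$ on $[0,K)$, since otherwise the top of the interval may never be visited. The next condition is assumed only in statements about the point $a=m$. It holds automatically if $m<K-2/N$ or if $\phi'>0$.

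\begin{ass}\label{as:2}
$\phi'(y)\neq0$ whenever $\phi(y)=m$.
\end{ass}

Fix $F,L>0$ and a non-decreasing function $\fm\ge0$ which is positive on $(0,K]$. Write $\beta=k+\alpha$ with $k\in\mathbb N\cup\{0\}$ and $0<\alpha\le1$. The class $H=H(\beta,F,L,\fm)$ consists of the $f\in C^k([0,K])$ such that
\[
f\ge\fm,\qquad \max_{0\le j\le k}\|f^{(j)}\|_\infty\le F,\qquad |f^{(k)}(y)-f^{(k)}(z)|\le L|y-z|^\alpha .
\]
Every class of \cite{HKL} is contained in a class of this form. We do not need $f$ to be monotone or to vanish at $0$. We leave out $a=0$, since $f(0)=0$ is known in \cite{HKL}. A function is called \emph{interior} if it belongs to $H(\beta,F-\delta,L-\delta,\fm)$ for some $\delta>0$. We suppose that such functions exist.

We write $P_x^f$, or $P_x$, for the law of $X$ started at $x$, and $T_1<T_2<\cdots$ for the spike times of the system. Between them, each neuron follows the flow $\gamma_s(y)=m+(y-m)e^{-\lambda s}$, whose speed at $y$ is
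\[
v(y)=\lambda|y-m|.
\]
A \emph{passage} through $y\ne m$ is a pair $(i,s)$ with $s>0$ and $X^i_{s-}=y$. Let $U_t(y)$ be the number of passages through $y$ up to time $t$, and let $\eta_t(A)=\sum_i\int_0^t1_A(X^i_s)\,ds$. A change of variables between consecutive spikes gives
\begin{equation}\label{eq:occ}
\eta_t(dy)=\frac{U_t(y)}{v(y)}\,dy\qquad\text{on }[0,K]\setminus\{m\}.
\end{equation}
We rank the passages through each $y$ chronologically, breaking ties by the label $i$. A spike of neuron $i$ at time $s$ inherits the rank of the passage $(i,s)$. Let $\Pi_n$ be the point process of the potentials $X^i_{s-}\in(0,K)\setminus\{m\}$ of all spikes of rank $n$.

We put $B_h(a)=[a-h,a+h]\cap[0,K]$. The positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, may depend on the model, the class $H$, the kernel and $a$. They do not depend on $f\in H$, $x$, $h$ or $t$.

\subsection{Probabilistic results}
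The process has a unique invariant probability $\pi=\pi^f$ (see \cite{HKL} and Section \ref{sec:regen}). All its marginals equal the same law $\pi_1=\pi_1^f$. Put
\[
\theta=\frac{Nf(m)}{\lambda},\qquad \iota=1_{\{m\in\phi([0,K])\}},\qquad
\Psi_\theta(h)=h^\theta+\iota\int_0^1\Big(1\wedge\frac hw\Big)^{\theta}dw .
\]
Thus $\iota=1$ means that a kick can send a neuron to $m$. If $m<K-2/N$, this is equivalent to $m\ge1/N$.

\begin{theo}\label{th:balls}
The following hold for small $h$, uniformly in $f\in H$.
\begin{enumerate}
\item[(i)] If $a\in(0,K)\setminus\{m\}$, then $\pi_1(B_h(a))\asymp h$.
\item[(ii)] $\pi_1(B_h(m))\asymp\Psi_\theta(h)$.
\item[(iii)] If $N\ge3$ and $\rho:=\phi'(K)\in(0,1)$, then, with $\xi=\log(1/h)$,
\[
\log\pi_1(B_h(K))=-\frac{\xi^2+2\xi\log\xi}{2|\log\rho|}+O(\xi).
\]
\end{enumerate}
\end{theo}

\begin{theo}\label{th:poisson}
Under $P_x^f$, the processes $\Pi_1,\Pi_2,\dots$ are independent Poisson processes on $(0,K)\setminus\{m\}$ with intensity $f(y)\,dy/v(y)$.
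\end{theo}

\subsection{Statistical results}
Fix $a\in(0,K]$. As in \cite{HKL}, the parameters $\lambda,m,K$ are known. Let $I=[\frac12,1]$ if $a<K$, and $I=[-1,-\frac12]$ if $a=K$. Choose a bounded kernel $Q$ supported in $I$, with $\int Q=1$ and $\int y^jQ(y)\,dy=0$ for $1\le j\le k$. Put $Q_h=h^{-1}Q(\cdot/h)$.

Fix $\bar h\le1$ such that $2\bar h$ is smaller than the distance from $a$ to $\{0,m,K\}\setminus\{a\}$. For $h\le\bar h$ define
\[
W_h=a+hI,\qquad n_t(h)=\min_{y\in W_h}U_t(y),\qquad \ell(h)=\frac{h}{|a-m|+h},
\]
\begin{equation}\label{eq:est}
\hat f_{h,n}=\frac1n\sum_{l=1}^n\int Q_h(y-a)\,v(y)\,\Pi_l(dy).
\end{equation}
The variable $\hat f_{h,n}$ can be computed at time $t$ as soon as $n\le n_t(h)$. Let
\[
\mathcal H=\{\bar h2^{-j}:j\ge0\},\qquad q(h)=\lceil h^{-2\beta}/\ell(h)\rceil .
\]
Let $\hat h$ be the smallest $h\in\mathcal H$ with $n_t(h)\ge q(h)$. Our estimator is
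\[
\hat f_t(a)=\hat f_{\hat h,q(\hat h)},
\]
and $\hat f_t(a)=0$ if there is no such $h$. It does not use $F$, $L$, $\fm$ or $\phi$. Its rate is
\begin{equation}\label{eq:rate}
r_t(a,f)=h_t(a,f)^\beta,\qquad h_t(a,f)=\inf\{h>0:\ t\,h^{2\beta}\,\pi_1^f(B_h(a))\ge1\}.
\end{equation}

Let $y_h$ be the endpoint of $W_h$ farther from $m$. A \emph{traversal} is a passage through $y_h$ after which the neuron reaches the other endpoint before the next spike of the system. The number $D_t(h)$ of traversals completed by time $t$ is at most $n_t(h)$.

\begin{theo}\label{th:upper}
(i) For every $a\in(0,K]$ and $p\ge1$,
\[
\limsup_{t\to\infty}\ \sup_{f\in H}\ \sup_{x\in[0,K]^N} r_t(a,f)^{-p}\,E_x^f|\hat f_t(a)-f(a)|^p<\infty .
\]
(ii) Let $a\in(0,K)$ and $f\in H$. Let $h=h(t)$ satisfy $h=o(h_t(a,f))$ and $t\pi_1(B_h(a))\to\infty$. Put $V_h=\int Q_h(y-a)^2v(y)\,dy$. Then, in law under $P_x^f$,
\[
\sqrt{D_t(h)/V_h}\,\big(\hat f_{h,D_t(h)}-f(a)\big)\longrightarrow\mathcal N(0,f(a)).
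\]
If $a\ne m$ and $\pi_1$ has a density which is continuous at $a$, then $D_t(h)/(thV_h)\to N\pi_1(a)/\int Q^2$ in probability.
\end{theo}

The last assertion recovers the variance formula $f(a)\int Q^2/(N\pi_1(a))$ of \cite{HKL}. The next theorem shows that $r_t$ cannot be improved, even near a given function. The infimum is over all estimators $T$ based on $(X_s)_{s\le t}$.

\begin{theo}\label{th:lower}
Let $a\in(0,K]$ and let $f_0$ be interior. For large $t$ there is $f_t\in H$ with $\|f_t-f_0\|_\infty\le r_t(a,f_0)$ and $r_t(a,f_t)\le Cr_t(a,f_0)$ such that, for all $x$,
\[
\inf_T\max_{f\in\{f_0,f_t\}}E_x^f|T-f(a)|^2\ge c\,r_t(a,f_0)^2 .
\]
\end{theo}

Theorem \ref{th:balls} makes the rate explicit.

\begin{cor}\label{cor:rates}
For each $f\in H$, the optimal rate $r_t(a,f)$ has the following exact order:
\[
\begin{array}{ll}
t^{-\beta/(2\beta+1)} & \text{if } a\in(0,K)\setminus\{m\},\\[3pt]
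t^{-\beta/(2\beta+\theta)} & \text{if } a=m,\text{ and }\theta<1\text{ or }\iota=0,\\[3pt]
(t\log t)^{-\beta/(2\beta+1)} & \text{if } a=m,\ \iota=1,\ \theta=1,\\[3pt]
t^{-\beta/(2\beta+1)} & \text{if } a=m,\ \iota=1,\ \theta>1,\\[3pt]
(\log t)^{\beta/2}\exp\big(-\beta\sqrt{2|\log\rho|\log t}\,\big) & \text{if } a=K,\ N\ge3,\ 0<\rho<1 .
\end{array}
\]
At $a=m$ the implicit constants may depend on $\theta$.
\end{cor}

The simulations of \cite{HKL} have $\iota=1$ and $\theta\gg1$. The fourth line agrees with the observation made there that estimation does not deteriorate near $m$.

The estimator adapts to $\theta$ at no cost. Adapting to $\beta$ amounts to replacing $t$ by $t/\log t$.

\begin{theo}\label{th:adapt}
(i) Let $a\in(0,K]$ and $\bar\beta>0$. There is an estimator $\tilde f_t(a)$, depending on the class only through $F$ and $\bar\beta$, such that for all $\beta\le\bar\beta$, $L$ and $\fm$,
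\[
\limsup_{t\to\infty}\ \sup_{f\in H}\ \sup_x\ r_{t/\log t}(a,f)^{-2}\,E_x^f|\tilde f_t(a)-f(a)|^2<\infty .
\]
(ii) Let $a\in(0,K)$ and let $f_0$ be interior. Suppose that estimators $T(t)$ satisfy $E_x^{f_0}|T(t)-f_0(a)|^2\le t^{-\zeta}r_t(a,f_0)^2$ for some $\zeta>0$ and all large $t$. Then
\[
\liminf_{t\to\infty}\ \sup_{f\in H}\ r_{t/\log t}(a,f)^{-2}\,E_x^f|T(t)-f(a)|^2>0 .
\]
\end{theo}

The hypothesis of (ii) holds whenever $f_0$ is smoother than $\beta$ and $T(t)$ attains the corresponding faster rate, up to logarithms. So the logarithm in (i) is unavoidable for $a<K$.

Finally, we let $N$ vary, with $\phi$ depending on $N$ in any way allowed by Assumption \ref{as:1}. Let $S_t(b)$ be the number of spikes emitted up to time $t$ from potentials at least $b$. Put
\[
p_*=\sup_{0<\ep<m\wedge1}(1-\ep)\fm(\ep)>0,\qquad \mathcal R_{N,t}(a)=\inf_T\sup_{f\in H}\sup_xE_x^f|T-f(a)|^2 .
\]

\begin{theo}\label{th:N}
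Let $a\in(0,K)\setminus\{m\}$. Each of the following holds for all $N\ge N_0$ and $t\ge t_0$, where $N_0$, $t_0$ and the constants are independent of $N$ and $\phi$.
\begin{enumerate}
\item[(i)] Given $b\in(a,K)$ and $\delta>0$, we have for all $f\in H$ and all $x$
\[
E_x^f|\hat f_t(a)-f(a)|^2\le C(Nt)^{-\frac{2\beta}{2\beta+1}}+C\,P_x^f(S_t(b)<\delta Nt)^{1/2}.
\]
\item[(ii)] If $a<m+p_*/\lambda$, then $\mathcal R_{N,t}(a)\asymp(Nt)^{-2\beta/(2\beta+1)}$, and $\hat f_t(a)$ attains this order.
\item[(iii)] If $a>m+F/\lambda$, then $\mathcal R_{N,t}(a)\ge c$ as long as $t\le e^{cN}$.
\end{enumerate}
\end{theo}

\begin{rem}
Some questions remain open. We do not treat $a=m$ when Assumption \ref{as:2} fails. At $a=K$, Theorems \ref{th:upper} and \ref{th:lower} hold for all $N\ge2$ and all $\phi$, but we evaluate \eqref{eq:rate} only when $N\ge3$ and $0<\rho<1$. Theorem \ref{th:N} does not cover $a=m$, and it does not locate the threshold between (ii) and (iii).
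\end{rem}

\section{Passages and the invariant measure -- Proof of Theorems \ref{th:balls} and \ref{th:poisson}}\label{sec:prob}

\subsection{Regeneration}\label{sec:regen}
Write $\bar f(x)=\sum_if(x^i)\le NF$. The density of a prescribed list of spikes on $[0,T]$ is the product of the corresponding rates, multiplied by $\exp(-\int_0^T\bar f(X_s)ds)\ge e^{-NFT}$. A neuron which has not spiked by time $s\ge1$ has potential at least $\ep_0:=\gamma_1(0)>0$.

Following \cite{DO,HKL}, we let the neurons spike in the order $1,\dots,N$. Require this to happen at times $1<t_1<\dots<t_N<2$, with no other spike in $[0,2]$. The density of these times is at least $\fm(\ep_0)^Ne^{-2NF}$, and $X_2$ is then a function of $(t_1,\dots,t_N)$ alone. Hence $P_x(X_2\in\cdot)\ge c\nu$ for a probability $\nu$ which does not depend on $x$ or $f$. By Doeblin's theorem there is a unique invariant probability $\pi$, and
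\[
\|P_x(X_s\in\cdot)-\pi\|_{TV}\le Ce^{-cs}.
\]
By uniqueness, $\pi$ is exchangeable.

Let $A_t$ be a non-negative additive functional with $\sup_xE_xA_1\le N(1+NF)$. Summing the last bound over unit time intervals gives
\begin{equation}\label{eq:mix}
|E_xA_t-tE_\pi A_1|\le C_0
\end{equation}
for a constant $C_0\ge1$. This applies to $\eta_t(A)$. It also applies to $U_t(y)$, because each neuron passes through $y$ at most once between two spikes of the system.

\subsection{Passage rates}
Put $u(y)=E_\pi U_1(y)\le C$. By \eqref{eq:occ} we have Rice's formula
\begin{equation}\label{eq:rice}
N\pi_1(dy)=\frac{u(y)}{v(y)}\,dy\qquad\text{on }[0,K]\setminus\{m\}.
\end{equation}

\begin{lem}\label{lem:access}
Let $J\subset(0,K)\setminus\{m\}$ be a compact interval. There are $T,c>0$ such that, for all $x$ and $f\in H$, with probability at least $c$ neuron $1$ passes through every point of $J$ before time $T$. In particular $u\ge c$ on $J$.
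\end{lem}

\begin{proof}
If $J$ lies below $m$, let neuron $1$ spike during $[1,2]$, and forbid all other spikes until the flow has carried it from $0$ beyond $J$. This event has probability at least $c$.

Now let $J\subset(m,K-\ep)$. Put $\delta=\min_{y\le K-\ep}(\phi(y)-y)>0$, $s=\delta/(4\lambda K)$ and $j=\lceil2K/\delta\rceil+1$. Consider the event that the first $j$ spikes all come from neuron $2$, with waiting times in $[s,2s]$. Its probability is at least $(s\fm(\gamma_s(0))e^{-2sNF})^j$. On this event neuron $1$ loses at most $\delta/2$ during each waiting time. It gains at least $\delta$ at each kick received at or below $K-\ep$. Since $j\delta/2>K$, it exceeds $K-\ep$ by time $2js$. From the first time it does so, with probability at least $c$, no spike occurs until the flow has carried it below $J$.
\end{proof}

For $y\ne m$, let $I_y=[0,y)$ if $y<m$ and $I_y=(y,K]$ if $y>m$. The flow needs time $\tau(z,y)=\lambda^{-1}\log(|z-m|/|y-m|)$ to go from $z\in I_y$ to $y$. Let
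\[
\Sigma(x,s)=\exp\Big(-\int_0^s\sum_if(\gamma_w(x^i))\,dw\Big)
\]
be the probability of no spike during $[0,s]$. The variable $U_t(y)$ differs by at most $N$ from the number of passages through $y$ during the intervals $(T_j,T_{j+1}]$ with $T_j\le t$. Apply the strong Markov property at the $T_j$ under $P_\pi$, divide by $t$ and let $t\to\infty$. This gives
\begin{equation}\label{eq:exact}
u(y)=E_\pi\sum_{j:\,T_j\le1}\ \sum_{i=1}^N1_{I_y}(X^i_{T_j})\,\Sigma\big(X_{T_j},\tau(X^i_{T_j},y)\big).
\end{equation}
Since $\Sigma(x,s+s')\ge e^{-NFs'}\Sigma(x,s)$, it follows that
\begin{equation}\label{eq:down}
u(y)\ge e^{-NF\tau(z,y)}u(z)\qquad\text{for }z\in I_y .
\end{equation}

For $f\in H$ we have $|f(\gamma_w(z))-f(m)|\le Ce^{-\lambda(\beta\wedge1)w}$, which is integrable in $w$. So $\Sigma(x,s)\asymp e^{-Nf(m)s}$ uniformly in $x$ and $s$, and \eqref{eq:exact} becomes
\begin{equation}\label{eq:key}
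u(y)\asymp\int_{I_y}\Big(\frac{|y-m|}{|z-m|}\Big)^\theta\Lambda(dz).
\end{equation}
Here $\Lambda$ is the stationary intensity of the potentials just after a spike. By the compensation formula,
\[
\Lambda=\pi(\bar f)\,\delta_0+\varrho\circ\phi^{-1},\qquad
\varrho(A)=\int\sum_i1_A(x^i)\sum_{j\ne i}f(x^j)\,\pi(dx)\le N^2F\,\pi_1(A).
\]

\subsection{Proof of Theorem \ref{th:balls}}
Part (i) follows from \eqref{eq:rice}, Lemma \ref{lem:access} and the bound $u\le C$.

\medskip\noindent\emph{Proof of (ii).}
Note that $\theta$ stays in a compact subset of $(0,\infty)$. By Assumptions \ref{as:1} and \ref{as:2}, $\phi^{-1}(m)$ is a finite subset of $[0,m)$. Near each of its points, $\phi$ is a diffeomorphism and $\pi_1$ has a bounded density by \eqref{eq:rice}. Thus $\Lambda$ has a bounded density near $m$, and it vanishes near $m$ if $\iota=0$. Its total mass is bounded. So \eqref{eq:key} yields
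\[
u(m\pm\delta)\le C\Psi_\theta(\delta)\qquad\text{for small }\delta>0.
\]
After time $T_1$, a neuron can be at $m$ only if a kick has put it exactly there. As $\Lambda(\{m\})=0$ and $E_\pi T_1<\infty$, we get $\pi_1(\{m\})=0$. Next,
\[
\int_0^h\Big(1\wedge\frac\delta w\Big)^\theta\frac{d\delta}{\delta}=\frac1\theta\Big(1\wedge\frac hw\Big)^\theta+\log^+\frac hw,
\qquad \int_0^1\log^+\frac hw\,dw=h\le\int_0^1\Big(1\wedge\frac hw\Big)^\theta dw .
\]
Hence $\pi_1(B_h(m))\le C\int_0^h\Psi_\theta(\delta)\,d\delta/\delta\le C\Psi_\theta(h)$.

For the converse we show that
\begin{equation}\label{eq:um}
u(m+\delta)\ge c\,\Psi_\theta(\delta)\qquad\text{for small }\delta>0.
\end{equation}
Lemma \ref{lem:access} and \eqref{eq:key}, applied at one fixed level above $m$, give $\Lambda((m,K])\ge c$ with this mass located above that level. By \eqref{eq:key} again, $u(m+\delta)\ge c\delta^\theta$. This settles the case $\iota=0$.

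Suppose that $\phi(z_0)=m$, and fix $z_1\in(z_0,m)$. Use the first event in the proof of Lemma \ref{lem:access}. On it, neuron $1$ runs through $(0,z_1)$ at speed at most $\lambda m$, while neuron $2$ has rate at least $\fm(\ep_0)$. Therefore
\[
T\varrho(A)\ge E_\pi\int_0^T1_A(X^1_s)f(X^2_s)\,ds\ge c\,|A|\qquad\text{for }A\subset(0,z_1).
\]
It follows that $\Lambda$ has a density bounded below on some interval $(m,m+\ep)$. This includes the case $z_0=0$, since $\phi'(0)=1$. Now \eqref{eq:key} gives
\[
u(m+\delta)\ge c\delta^\theta+c\int_\delta^\ep(\delta/w)^\theta dw .
\]
This proves \eqref{eq:um}: for $\delta\le\ep/2$ the integral is at least $2^{-\theta}\delta$, and $\int_\ep^1(\delta/w)^\theta dw\le C\delta^\theta$.

Finally, $\Psi_\theta$ is increasing and $\Psi_\theta(h/2)\ge2^{-\theta}\Psi_\theta(h)$. Integrating \eqref{eq:um} over $[h/2,h]$ in \eqref{eq:rice} gives the lower bound.

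\medskip\noindent\emph{Proof of (iii).}
After the first spike, all neurons except the last one to have spiked are at or above $m\wedge\min\phi>0$. Since $N\ge3$, we get $\sum_{j\ne i}f(x^j)\ge c$ for $\pi$-almost every $x$ and every $i$. Thus $\varrho\asymp\pi_1$.

Put $G(y)=\pi_1(B_y(K))$, $\psi(y)=K-\phi(K-y)=\rho y+O(y^2)$ and $\omega=|\log\rho|$. For small $y$, \eqref{eq:key} gives $u(K-y)\asymp\Lambda((K-y,K])\asymp G(\psi^{-1}(y))$. By \eqref{eq:rice} there is then a small $\ep>0$ such that
\begin{equation}\label{eq:rec}
G(y)\asymp\int_0^yG(\psi^{-1}(w))\,dw,\qquad 0<y\le\ep .
\end{equation}
This is a perturbed form of the equation behind Mahler's partition problem \cite{dB}. We estimate its solutions directly.

Let $w_0=\ep$ and $w_{j+1}=\psi(w_j)$. The $w_j$ decrease geometrically, so $\log w_j=-j\omega+O(1)$. Suppose that $G(y)\le A_jy^j$ on $[0,w_j]$, which is true for $j=0$ with $A_0=1$. On $[0,w_{j+1}]$ we have $\psi^{-1}(w)\le(1+Cw_j)w/\rho$, and $(1+Cw_j)^j$ is bounded in $j$. So \eqref{eq:rec} gives the same bound at step $j+1$, with $A_{j+1}=CA_j\rho^{-j}/(j+1)$. Hence
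\[
\log A_j\le\tfrac12\omega j^2-j\log j+O(j).
\]
Take the largest $j$ with $w_j\ge h$. Then $j=\xi/\omega+O(1)$, and
\[
\log G(h)\le-j\xi+\log A_j\le-\frac{\xi^2}{2\omega}-\frac{\xi\log\xi}{\omega}+O(\xi).
\]

For the lower bound, let $z_0=h$ and $z_{j+1}=\psi^{-1}((1-1/\xi)z_j)$, up to the first index $j_*$ with $z_{j_*}>\ep$. We have
\[
\log z_{j+1}=\log z_j+\omega+O(1/\xi)+O(z_j).
\]
The sequence grows geometrically and $j_*=O(\xi)$, so the errors have a bounded sum. Thus $\log z_j=-\xi+j\omega+O(1)$ and $j_*=\xi/\omega+O(1)$. Restricting the integral in \eqref{eq:rec} to $[(1-1/\xi)z_j,z_j]$ gives $G(z_j)\ge c(z_j/\xi)G(z_{j+1})$. Also $G(z_{j_*})\ge G(\ep)\ge c$ by Lemma \ref{lem:access}. Therefore
\[
\log G(h)\ge\sum_{j<j_*}(-\xi+j\omega-\log\xi)-O(\xi)=-\frac{\xi^2}{2\omega}-\frac{\xi\log\xi}{\omega}-O(\xi).\qquad\qed
\]

By Lemma \ref{lem:access} and \eqref{eq:rice}, $\inf_{f\in H}\pi_1^f(B_h(a))>0$ for every $h>0$. So $h_t(a,f)\to0$ uniformly in $f$. Since $\pi_1$ has no atom near $a$, we have $th_t^{2\beta}\pi_1(B_{h_t}(a))=1$ for large $t$.

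\begin{proof}[Proof of Corollary \ref{cor:rates}]
If $\iota=0$ or $\theta<1$, then $\Psi_\theta(h)\asymp h^\theta$. If $\iota=1$, then $\Psi_1(h)\asymp h\log(1/h)$, and $\Psi_\theta(h)\asymp h$ for $\theta>1$. This gives the first four lines. At $K$, the number $\xi=\log(1/h_t)$ satisfies $(\xi+\log\xi)^2=2\omega\log t+O(\xi)$. Hence $\xi=\sqrt{2\omega\log t}-\frac12\log\log t+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:poisson}}
Let $g_1,\dots,g_n\ge0$ be bounded Borel functions with compact support in $(0,K)\setminus\{m\}$, and put $g_l=0$ for $l>n$. Let $R^i_s$ be the rank of the passage $(i,s)$. It is determined by the path strictly before $s$. So $G^i_s=g_{R^i_s}(X^i_{s-})$, set to $0$ when $X^i_{s-}=m$, is predictable.

Let $Z^i$ count the spikes of neuron $i$. These counting processes have no common jumps, so
\[
M_t=\exp\Big(-\sum_i\int_0^tG^i_s\,dZ^i_s+\sum_i\int_0^t(1-e^{-G^i_s})f(X^i_s)\,ds\Big)
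\]
is a local martingale. We change variables as in \eqref{eq:occ}. For each $y$ and each $l\le U_t(y)$, exactly one passage through $y$ before time $t$ has rank $l$. Hence the second sum in the exponent equals
\[
\sum_{l=1}^n\int(1-e^{-g_l(y)})\,1_{\{U_t(y)\ge l\}}\,\frac{f(y)}{v(y)}\,dy .
\]
This is bounded by a deterministic constant, so $M$ is a bounded martingale. By Lemma \ref{lem:access} and the Markov property, almost surely $U_t(y)\to\infty$ for all $y\in(0,K)\setminus\{m\}$. The identity $E_xM_\infty=1$ now reads
\[
E_x\exp\Big(-\sum_{l=1}^n\int g_l\,d\Pi_l\Big)=\prod_{l=1}^n\exp\Big(-\int(1-e^{-g_l})\frac fv\,dy\Big).
\]
This is the joint Laplace functional of independent Poisson processes with intensity $f/v$. \qed

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

\subsection{Convergence of the estimator}
On $W_h$ we have $v(y)\asymp|a-m|+h=h/\ell(h)$. The flow crosses $W_h$ in time at most $\tau_0=\lambda^{-1}\log2$.

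By Theorem \ref{th:poisson} and Taylor's formula,
\begin{equation}\label{eq:bias}
E_x\hat f_{h,n}=\int Q_h(y-a)f(y)\,dy=f(a)+O(h^\beta).
\end{equation}
Moreover, $\hat f_{h,n}$ is a Poisson integral whose integrand and variance are both bounded by $C/(n\ell(h))$. For a centred Poisson integral with integrand bounded by $b$ and variance at most $\sigma^2$, Bernstein's inequality \cite{RB} bounds by $2e^{-z}$ the probability of a deviation larger than $\sqrt{2\sigma^2z}+bz/3$. Thus
\begin{equation}\label{eq:bern}
P_x\Big(|\hat f_{h,n}-E_x\hat f_{h,n}|>C\sqrt{\frac{z}{n\ell(h)}}+\frac{Cz}{n\ell(h)}\Big)\le2e^{-z},\qquad z>0,
\end{equation}
where $C$ depends only on $F$, $Q$ and $\lambda$.

\begin{prop}\label{pr:oracle}
For $h_*\in\mathcal H$ and $p\ge1$,
\[
\|\hat f_t(a)-f(a)\|_{L^p(P_x)}\le Ch_*^\beta+C\,P_x\big(n_t(h_*)<q(h_*)\big)^{1/(2p)},
\]
where $C$ depends on $p$ but not on $N$ or $\phi$.
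\end{prop}

\begin{proof}
Put $e_h=|\hat f_{h,q(h)}-f(a)|$. Since $q(h)\ell(h)\ge h^{-2\beta}\ge1$, \eqref{eq:bias} and \eqref{eq:bern} give $\|e_h\|_{2p}\le Ch^\beta$. If $n_t(h_*)\ge q(h_*)$, then $\hat h\le h_*$. Hence
\[
|\hat f_t(a)-f(a)|\le\sum_{h\in\mathcal H,\,h\le h_*}e_h+1_{\{n_t(h_*)<q(h_*)\}}\Big(F+\sum_{h\in\mathcal H}e_h\Big).
\]
Sum the geometric series and apply the Cauchy--Schwarz inequality to the last term.
\end{proof}

It remains to bound $n_t(h)$ from below.

\begin{lem}\label{lem:fill}
There is $c_1>0$ such that $P_x\big(n_t(h)<c_1t\,u(y_h)\big)\le Ce^{-c_1tu(y_h)}$.
\end{lem}

\begin{proof}
Let $T=2C_0/u(y_h)$. By \eqref{eq:mix}, $C_0\le E_xU_T(y_h)\le3C_0$ for every $x$. Let $\sigma$ be the time of the first passage through $y_h$. The strong Markov property gives
\[
C_0\le E_xU_T(y_h)\le P_x(\sigma\le T)\,(N+3C_0).
\]
Spike times have conditional densities, so almost surely no spike occurs at $\sigma$. With conditional probability at least $e^{-NF\tau_0}$, none occurs during the next $\tau_0$ units of time.

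Thus, whatever the past, each block of length $T+\tau_0\le C/u(y_h)$ contains a traversal with probability at least $c$. So $n_t(h)$ stochastically dominates a binomial variable with $\lfloor tu(y_h)/C\rfloor$ trials and parameter $c$. Chernoff's bound concludes the proof.
\end{proof}

\begin{lem}\label{lem:annulus}
For every $a\in(0,K]$ and small $h$, $\ \pi_1(B_{h/2}(a))\le C\ell(h)\,u(y_h)$.
\end{lem}

\begin{proof}
For $a\notin\{m,K\}$, use Theorem \ref{th:balls}(i) and Lemma \ref{lem:access}. For $a=m$ we have $\ell(h)=1$ and $y_h=m+h$, so use Theorem \ref{th:balls}(ii) and \eqref{eq:um}. For $a=K$ we have $y_h=K-h/2$. Then \eqref{eq:down} gives $u\le Cu(y_h)$ on $B_{h/2}(K)$, and \eqref{eq:rice} applies.
\end{proof}

\begin{prop}\label{pr:fill}
There is $A\ge2$ with the following property. Let $z\ge1$ and let $t/z$ be large. Let $h_*$ be the element of $\mathcal H$ in $[Ah_{t/z},2Ah_{t/z})$, where $h_{t/z}=h_{t/z}(a,f)$. Then $n_*:=\lceil zh_*^{-2\beta}/\ell(h_*)\rceil$ is at most $Ct$, and
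\[
P_x(n_t(h_*)<n_*)\le C\exp(-zh_*^{-2\beta}).
\]
\end{prop}

\begin{proof}
Since $h_*/2\ge h_{t/z}$, Lemma \ref{lem:annulus} gives
\[
c_1t\,u(y_{h_*})\,\ell(h_*)\ge c\,t\,\pi_1(B_{h_{t/z}}(a))=c\,z\,h_{t/z}^{-2\beta}\ge cA^{2\beta}z\,h_*^{-2\beta}.
\]
Choose $A$ with $cA^{2\beta}\ge2$. Then $zh_*^{-2\beta}\le n_*\le c_1tu(y_{h_*})\le Ct$, and Lemma \ref{lem:fill} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}, (i)}
Take $z=1$ in Proposition \ref{pr:fill}, so that $n_*=q(h_*)$. By Proposition \ref{pr:oracle},
\[
\|\hat f_t(a)-f(a)\|_p\le Ch_*^\beta+C\exp\big(-h_*^{-2\beta}/(2p)\big)\le Ch_*^\beta\le Cr_t(a,f).\qquad\qed
\]

\subsection{Proof of Theorem \ref{th:upper}, (ii)}
Write $D_t=D_t(h)$, and let $d$ be the stationary mean number of traversals which begin in $(0,1]$. As in \eqref{eq:exact} and \eqref{eq:down},
\begin{equation}\label{eq:d}
e^{-NF\tau_h}u(y_h)\le d\le\inf_{W_h}u,
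\end{equation}
where $\tau_h\le\tau_0$ is the time needed to cross $W_h$. By Lemma \ref{lem:annulus}, Theorem \ref{th:balls} and \eqref{eq:rice}, we get $d\,\ell(h)\asymp\pi_1(B_h(a))$. So the hypotheses on $h$ imply
\begin{equation}\label{eq:under}
td\,\ell(h)\to\infty,\qquad td\,\ell(h)\,h^{2\beta}\to0 .
\end{equation}

The number of traversals begun by time $s$ is an additive functional, and at most $N$ of them are unfinished at time $s$. So \eqref{eq:mix} gives $E_xD_s=sd+O(1)$. Let $\sigma_1\le\sigma_2\le\cdots$ be the times at which traversals end. On $\{\sigma_l\le t\}$, the conditional mean of $D_t-l$ given the past at $\sigma_l$ is at most $(t-\sigma_l)d+C$. Since $D_t^2=\sum_{l\le D_t}(1+2(D_t-l))$,
\[
E_xD_t^2\le CE_xD_t+2d\int_0^tE_xD_s\,ds\le(td)^2+C(1+td).
\]
Hence $E_x(D_t-td)^2\le C(1+td)$, and $D_t/(td)\to1$ in probability.

The variables $Y_l=\int Q_h(y-a)v(y)\,\Pi_l(dy)$ are i.i.d. They have mean $f(a)+O(h^\beta)$ and variance $V_h(f(a)+o(1))$, and $V_h\asymp1/\ell(h)$. Let $n_0=\lfloor td\rfloor$. Then
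\[
(n_0V_h)^{-1/2}\sum_{l\le n_0}(Y_l-EY_l)
\]
is a centred Poisson integral. Its variance tends to $f(a)$, and its integrand is $O((n_0\ell(h))^{-1/2})=o(1)$. It therefore converges in law to $\mathcal N(0,f(a))$.

We now replace $n_0$ by $D_t$, by Anscombe's argument. By Kolmogorov's inequality, the probability that the normalized sum changes by more than $\delta'$ for some index in $[(1-\delta)n_0,(1+\delta)n_0]$ is at most $C\delta/\delta'^2$. Since $D_t/n_0\to1$ in probability, the replacement does not affect the limit. The bias contributes $O(h^\beta\sqrt{n_0\ell(h)})$, which tends to $0$ by \eqref{eq:under}.

Finally, suppose that $a\ne m$ and that the density of $\pi_1$ is continuous at $a$. Then $\tau_h\to0$. By \eqref{eq:d}, $d$ is at most the average of $u$ over $W_h$. By \eqref{eq:d} and \eqref{eq:down}, $d$ is at least $1-o(1)$ times the average of $u$ over the interval of length $h/2$ in $I_{y_h}$ adjacent to $y_h$. So $d\to Nv(a)\pi_1(a)$ by \eqref{eq:rice}. Since $hV_h\to v(a)\int Q^2$, the last assertion follows. \qed

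\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}
As in \cite{HKL}, we use a two-point argument. Let $\chi$ be smooth and supported in $[-1,1]$, with $0\le\chi\le1$ and $\chi(0)=1$. For $h\le\bar h$ put
\begin{equation}\label{eq:bump}
f_1(y)=f_0(y)+\ep h^\beta\chi\Big(\frac{y-a}h\Big).
\end{equation}
Since $f_0$ is interior, $f_1\in H$ for all $\ep\le1$ small enough, independently of $h$.

Let $P_0,P_1$ be the laws of $(X_s)_{s\le t}$ under $P_x^{f_0},P_x^{f_1}$. We use the density of the spike times given in Section \ref{sec:regen}, the compensation formula and the inequality $\log w\le w-1$. For $\{i,j\}=\{0,1\}$ they give
\begin{equation}\label{eq:KL}
\mathrm{KL}(P_i\|P_j)=E_i\int\Big(f_i\log\frac{f_i}{f_j}-f_i+f_j\Big)d\eta_t\le\frac{\ep^2h^{2\beta}}{\fm(a/2)}\,E_i\,\eta_t(B_h(a)).
\end{equation}
If $\mathrm{KL}(P_0\|P_1)\le1/8$, then $\|P_0-P_1\|_{TV}\le1/4$ by Pinsker's inequality. In that case the events $\{|T-f_i(a)|\ge\ep h^\beta/2\}$ have $P_i$-probabilities summing to at least $3/4$. Hence every estimator $T$ satisfies
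\begin{equation}\label{eq:two}
\max_{i=0,1}E_i|T-f_i(a)|^2\ge\ep^2h^{2\beta}/16 .
\end{equation}

Take $h=h_t(a,f_0)$ and $f_t=f_1$. By \eqref{eq:mix}, $E_0\eta_t(B_h(a))\le Nh^{-2\beta}+C_0$. So $\mathrm{KL}(P_0\|P_1)\le C\ep^2\le1/8$ for a small fixed $\ep$, and \eqref{eq:two} is the claimed bound.

It remains to compare the two rates. Let $h_*\le2Ah$ be given by Proposition \ref{pr:fill} for $f_0$ and $z=1$. For large $t$, the event $\{n_t(h_*)\ge q(h_*)\}$ has $P_0$-probability at least $3/4$, hence $P_1$-probability at least $1/2$. On this event $\eta_t(B_{h_*}(a))\ge ch_*^{-2\beta}$, by \eqref{eq:occ}. Applying \eqref{eq:mix} under $f_1$, we find that
\[
t\,h_*^{2\beta}\,\pi_1^{f_1}(B_{h_*}(a))\ge c
\]
for large $t$. Hence $h_t(a,f_1)\le Ch_*\le Ch$. \qed

\begin{rem}
Suppose that $\beta\ge1$, and that $f_0$ is $C^1$ and non-decreasing, with $f_0(0)=0$ and $f_0'(a)>0$. For small $\ep$ and large $t$, $f_t$ has the same properties. So the lower bound persists under the shape constraints of \cite{HKL}.
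\end{rem}

\section{Adaptation -- Proof of Theorem \ref{th:adapt}}

\subsection{Proof of (i)}
Choose $Q$ with vanishing moments up to order $\lceil\bar\beta\rceil$. For $h=\bar h2^{-j}$ with $0\le j\le t$, put
\[
n(h)=n_t(h)\wedge\lfloor t^2\rfloor,\qquad s_h=\Big(\frac{\log t}{n(h)\ell(h)}\Big)^{1/2}.
\]
Let $\mathcal A$ be the set of these $h$ with $s_h\le1$. For $h\in\mathcal A$, define $\tilde f_h=\hat f_{h,n(h)}$ and
\[
\Gamma(h)=\kappa s_h+\max_{h'\in\mathcal A,\,h'\le h}\big(|\tilde f_h-\tilde f_{h'}|-\kappa s_h-\kappa s_{h'}\big)_+ .
\]
Let $\tilde h$ minimize $\Gamma$. The estimator $\tilde f_t(a)$ is the projection of $\tilde f_{\tilde h}$ on $[0,F]$, and it is $0$ if $\mathcal A$ is empty.

Apply \eqref{eq:bern} with $z=5\log t$ to the at most $(t+1)t^2$ possible pairs $(h,n)$. For a constant $\kappa=\kappa(F,Q,\lambda)$, we find that outside an event of probability $Ct^{-2}$,
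\[
|\tilde f_h-f(a)|\le b_h+\kappa s_h\quad\text{for all }h\in\mathcal A,\qquad\text{where }b_h=Ch^\beta .
\]

Let $h_*$ be given by Proposition \ref{pr:fill} with $z=\log t$. Since $\pi_1$ is a probability, $h_*^{2\beta}\ge1/t$. So for large $t$, $h_*$ belongs to the truncated grid, and $n_*\le\lfloor t^2\rfloor$. Outside a further event of probability $Ct^{-2}$, we then have $h_*\in\mathcal A$ and $s_{h_*}\le h_*^\beta$.

Off these two events, $\Gamma(\tilde h)\le\Gamma(h_*)\le2b_{h_*}+\kappa s_{h_*}$. If $\tilde h\ge h_*$, then $|\tilde f_{\tilde h}-\tilde f_{h_*}|\le\Gamma(\tilde h)+\kappa s_{h_*}$. If $\tilde h<h_*$, then $|\tilde f_{\tilde h}-f(a)|\le b_{h_*}+\Gamma(\tilde h)$. In both cases
\[
|\tilde f_{\tilde h}-f(a)|\le3(b_{h_*}+\kappa s_{h_*})\le Ch_*^\beta .
\]
The exceptional events add at most $CF^2t^{-2}\le Ch_*^{2\beta}$ to the risk. \qed

\subsection{Proof of (ii)}
Use \eqref{eq:bump} with $h=h_{t/\log t}(a,f_0)$. The values of $\theta$ for $f_0$ and $f_1$ differ by $O(h^\beta)$, and $h^\beta\log(1/h)\to0$. So Theorem \ref{th:balls} gives $\pi_1^{f_1}(B_h(a))\asymp\pi_1^{f_0}(B_h(a))$. It follows that $r_{t/\log t}(a,f_1)\asymp h^\beta$. By \eqref{eq:KL} and \eqref{eq:mix}, it also follows that $\mathrm{KL}(P_1\|P_0)\le C\ep^2\log t$.

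Let $\Omega_t=\{|T(t)-f_0(a)|\ge\ep h^\beta/2\}$. Since $r_t(a,f_0)\le h^\beta$, the hypothesis gives $P_0(\Omega_t)\le4\ep^{-2}t^{-\zeta}$. The data processing inequality yields
\[
P_1(\Omega_t)\,\log\frac1{P_0(\Omega_t)}\le\mathrm{KL}(P_1\|P_0)+\log2 .
\]
If $\ep$ is small enough in terms of $\zeta$, then $P_1(\Omega_t)\le1/2$ for large $t$. Hence $E_1|T(t)-f_1(a)|^2\ge\ep^2h^{2\beta}/8$. \qed

\section{Large networks -- Proof of Theorem \ref{th:N}}\label{sec:N}
In this section no constant depends on $N$ or $\phi$. We take $N$ and $t$ large, and in particular $b<K-2/N$. The estimate \eqref{eq:mix} is not used.

\subsection{Proof of (i)}
Fix $h_1>0$ such that $V=[a-2h_1,a+2h_1]\subset(0,b)\setminus\{m\}$. We claim that
\begin{equation}\label{eq:claim}
P_x\Big(S_t(b)\ge\delta Nt,\ \min_{[a,a+h_1]}U_t<cNt\Big)\le Ce^{-cNt}.
\end{equation}
Given the claim, choose $h_*\in\mathcal H$ of order $(Nt)^{-1/(2\beta+1)}$ such that $q(h_*)\le cNt$. Proposition \ref{pr:oracle} then gives (i).

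To prove \eqref{eq:claim}, cover $[a,a+h_1]$ by at most $KN+1$ closed intervals $J$ of length $1/N$. By a union bound, it is enough to treat one of them. Let $Z=J-2/N$ if $a<m$, and $Z=J+2/N$ if $a>m$. From any point of $Z$, the flow runs through all of $J$ within time $\Delta=3/(N\min_Vv)$.

We define successive \emph{trials}. A trial starts at the first time, not before the end of the previous trial, at which some neuron is in $Z$. It ends after time $\Delta$ or at the next spike, whichever comes first. It succeeds if it lasts for time $\Delta$. Given the past, this has probability at least $e^{-NF\Delta}\ge c$. Each success provides a new passage through every point of $J$.

Next we count the trials. Put $\tau=4/\delta$. Call an interval between two consecutive spikes of one neuron \emph{good} if it lies in $[0,t]$, has length at most $\tau$, and ends with a spike from a potential at least $b$. At most $Nt/\tau$ interspike intervals in $[0,t]$ are longer than $\tau$. So on $\{S_t(b)\ge\delta Nt\}$, the number of good intervals is at least
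\[
\delta Nt-N-Nt/\tau\ge\delta Nt/2 .
\]
Upward jumps are at most $1/N$. Hence during a good interval the neuron enters $Z$ before it ever exceeds $\max Z$. Call this first entrance an \emph{arrival}. Every arrival belongs to some trial, viewed as a half-open time interval.

Consider the neurons which arrive during a given trial. At its start they all lie within distance $\lambda K\Delta$ of $Z$. Each was reset at most $\tau$ earlier, and has since stayed below $b$, where all kicks equal $1/N$. Take two of them. Just after the later of their two resets they were at least $1/N$ apart. Since then, kicks have not changed their distance, and the flow has multiplied it by at least $e^{-\lambda\tau}$. So they are at least $e^{-\lambda\tau}/N$ apart. A trial therefore contains at most
\[
M=1+e^{\lambda\tau}(1+2\lambda KN\Delta)\le C
\]
arrivals.

Consequently, on $\{S_t(b)\ge\delta Nt\}$, the first $n_0=\lfloor\delta Nt/(4M)\rfloor$ trials are over by time $t$. The number of successes among the first $n_0$ trials dominates a binomial variable with parameters $n_0$ and $c$. Chernoff's bound proves \eqref{eq:claim}. \qed

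\subsection{Proof of (ii)}
Choose $b$, $p'$ and $\ep<m\wedge1$ such that
\[
a\vee m<b<K,\qquad \lambda(b-m)<p'<(1-\ep)\fm(\ep).
\]
Let $s_0$ satisfy $\gamma_{s_0}(0)=\ep$. At a time $s\ge s_0$, a neuron below $\ep$ has already spiked, and it has received fewer than $\ep N$ kicks since its last spike. There are at most $\ep N+1$ such neurons. Hence, for large $N$,
\begin{equation}\label{eq:kick}
\sum_{j\ne i}f(X^j_s)\ge Np'\qquad\text{for all }i\text{ and all }s\ge s_0 .
\end{equation}
If $X_0=\mathbf m:=(m,\dots,m)$, this holds for all $s\ge0$.

\medskip\noindent\emph{Upper bound.}
Let $g(y)=e^{\mu y}$, with $\mu(p'-\lambda(b-m))=F+1$. View $g(x^i)$ as a function of $x$. Under \eqref{eq:kick}, its image by $\mathcal L$ is at least
\[
\big(p'\mu-\lambda(b-m)\mu-F\big)\,g(x^i)\ge1\qquad\text{if }x^i\le b,
\]
and it is at least $-C$ otherwise. Dynkin's formula for $\sum_ig(X^i_s)$ on $[s_0,t]$ gives
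\[
Ne^{\mu K}\ge N(t-s_0)-C\eta_t((b,K])+M_t,
\]
where $M$ is a martingale with jumps bounded by $C$ and $\langle M\rangle_t\le CNt$.

For such martingales, Bernstein's inequality \cite{vdG} gives $P(|M_t|\ge\delta'Nt)\le2e^{-cNt}$ for each fixed $\delta'>0$. So for $t\ge t_0$, we have $\eta_t((b,K])\ge cNt$ with probability at least $1-2e^{-cNt}$. The compensator of $S_t(b)$ lies between $\fm(b)\,\eta_t((b,K])$ and $NFt$. A second application of the same inequality gives
\[
P_x(S_t(b)<\delta Nt)\le Ce^{-cNt}
\]
for some $\delta>0$. The upper bound now follows from (i).

\medskip\noindent\emph{Lower bound.}
We show that $E_{\mathbf m}U_t(y)\le CNt$ for $y$ near $a$. If $a<m$, a neuron passes through $y$ at most once between two of its own spikes. So $E_{\mathbf m}U_t(y)\le N+NFt$.

Let $a>m$ and $m<y\le(a+b)/2$. Choose $\mu>0$ with $p'e^{-\mu}>\lambda(b-m)$, and put
\[
g(z)=\int_0^z\mu Ne^{-\mu N|w-y|}\,dw\in[0,2].
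\]
For $z\le b$ we have $g(z+1/N)-g(z)\ge e^{-\mu}g'(z)/N$. For $z>b$ we have $g'(z)\le C$. So under \eqref{eq:kick}, the image of $g(x^i)$ by $\mathcal L$ is at least $cg'(x^i)-C$. Since $g'\ge cN$ on $[y-1/N,y]$, Dynkin's formula gives
\[
E_{\mathbf m}\int_0^t1_{[y-1/N,\,y]}(X^i_s)\,ds\le Ct/N .
\]
Between two passages through $y$, neuron $i$ must receive a kick while in $[y-1/N,y]$. Kicks arrive at rate at most $NF$. Hence neuron $i$ makes at most $1+Ct$ passages on average, as claimed.

By \eqref{eq:occ}, $E_{\mathbf m}\eta_t(B_h(a))\le CNth$ for small $h$. We conclude by \eqref{eq:KL} and \eqref{eq:two}, with $h=(Nt)^{-1/(2\beta+1)}$ and a small fixed $\ep$ in \eqref{eq:bump}. \qed

\subsection{Proof of (iii)}
Choose $m+F/\lambda<b<b'<a$, and $\mu>0$ with $F(e^\mu-1)\le\mu\lambda(b-m)$. Let $g(y)=e^{\mu Ny}$. The image of $g(x^i)$ by $\mathcal L$ is non-positive if $x^i\ge b$, and it is at most $CNe^{\mu Nb}$ otherwise. Therefore $E_{\mathbf m}g(X^i_s)\le(1+CNs)e^{\mu Nb}$. By Markov's inequality,
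\[
E_{\mathbf m}\eta_t([b',K])\le CN^2t^2e^{-\mu N(b'-b)} .
\]
Use \eqref{eq:bump} with a fixed $\ep$ and a fixed $h\le\bar h\wedge(a-b')$. If $t\le e^{\mu N(b'-b)/3}$ and $N$ is large, the right-hand side of \eqref{eq:KL} is below $1/8$. Then \eqref{eq:two} gives the result. \qed

\end{document}
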